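\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}\def\A{\mathbb A}
\def\O{\mathcal O}\def\D{\mathcal D}\def\m{\mathfrak m}\def\g{\mathfrak g}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\PGL{\mathrm{PGL}}\def\PSL{\mathrm{PSL}}
\def\Fr{\mathrm{Fr}}\def\ev{\mathrm{ev}}\def\pr{\mathrm{pr}}
\def\rb{\bar\rho}\def\Qb{\bar\Q_\ell}
\def\cf{\mathbf{f}}\def\cu{\mathbf{u}}\def\cfl{\mathbf{fl}}
\def\cno{\mathbf{n.o.}}\def\cnof{\mathbf{n.o.f.}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Gal}{Gal}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
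\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Deformation rings and a determinant]{Deformation rings and a determinant modulo $\ell$ in the totally real case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Fujiwara's $R=T$ theorem for $\GL_2$ over totally real fields. At minimal and non-minimal level alike, the theorem follows from the fact that one determinant acts non-trivially on mod $\ell$ modular forms. The proof uses no patching, no numerical criterion and no geometry of local deformation rings, and it does not assume Ihara's lemma for Shimura curves.
\end{abstract}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

A Hilbert modular eigenform over a totally real field $F$ gives a two dimensional $\ell$-adic representation of $G_F$, and one would like to recognize the representations which arise in this way. Following Mazur and Wiles, one fixes the reduction $\rb:G_F\to\GL_2(\F)$, a weight $(k,w)$, and a collection $\D$ of local conditions. The lifts of $\rb$ of type $\D$ are parametrized by a ring $R_\D$, and the modular ones by a Hecke algebra $T_\D$. Both are algebras over an $\ell$-adic integer ring $\O$ with residue field $\F$. The definitions are recalled in \S\ref{sec-gal} and \S\ref{sec-hecke}. We prove the following.

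\begin{thm}[$R=T$ theorem]\label{thm-main}
Let $F$ be totally real and let $\D$ be a deformation type for $\rb:G_F\to\GL_2(\F)$. Suppose that:
\begin{enumerate}
\item $\ell\geq3$ and $\rb|_{F(\zeta_\ell)}$ is absolutely irreducible. If $\ell=5$ and the projective image of $\rb$ is $\PGL_2(\F_5)$, the mod $5$ cyclotomic character does not factor through this image.
\item At each $v|\ell$, either the condition is flat and $F_v/\Q_\ell$ is unramified, or it is nearly ordinary and $\rb|_{G_{F_v}}$ is distinguished.
\item $\rb$ has a minimal modular lift of weight $(k,w)$.
\end{enumerate}
Then $R_\D$ is a finite flat complete intersection over $\O$, and $R_\D\simeq T_\D$.
\end{thm}

This is the main theorem of Fujiwara \cite[Theorem 11.1]{Fu}, which extends \cite{W,TW,D1}. It is stated there with two further conditions. The first, a local monodromy hypothesis, is now a special case of local-global compatibility at $\ell$, which we quote as a basic property of modular Galois representations. The second is Ihara's lemma for Shimura curves, known under a large image hypothesis \cite{MS}. Our argument does not need it.

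The proofs in \cite{W,D2,Fu,T2} have two steps of different natures. The minimal case is obtained by patching. The general case is deduced by the numerical criterion, which compares the lengths of a Selmer group and of a congruence module. Brochard \cite{Br} removed patching from the first step (see also \cite{BIK1}), leaving the second unchanged. The method of Kisin and Taylor \cite{K2,T3,Gee} avoids the second step by patching over local deformation rings, whose components must then be understood. To reach the integral statement it needs further information, such as the singularities of these rings \cite{Sh} or a presentation of $R_\D$ \cite{Bo}. In \cite{IKM} a numerical criterion is applied after patching. See \cite{I} for a survey.

We prove both steps by following a single property. Let $R$ be a deformation ring acting on a lattice $M$ of modular forms, and let a bar denote reduction to $\F$. The property is that
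\[
Ax=0\qquad\text{and}\qquad\det(A)\,\bar M\neq0
\]
for some column $x$ of generators of the maximal ideal of $\bar R$ and some square matrix $A$. It implies that $R$ is a complete intersection acting faithfully on $M$. In the minimal case, one set of Taylor--Wiles places with $q_v\equiv1\bmod\ell$ supplies $A$.

Suppose that a local condition is relaxed, giving a ring $R'$ and a module $M'$. The kernel of $R'\to R$ has generators $g$ with an evident relation $Cg=0$, where $C$ has size $1$ or $3$. Outside $\ell$ this is just the relation $\Phi\tau\Phi^{-1}=\tau^q$ of the tame Galois group. We show that $\det(C)M'$ is a saturated copy of $M$. Hence a block matrix
\[
\begin{pmatrix}A&*\\0&C\end{pmatrix}
\]
has the required property for $(R',M')$. This replaces the numerical criterion, together with the Selmer groups in characteristic zero and the congruence modules to which it is applied.

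Our second observation is that the whole integral statement descends along a cyclic base change of degree prime to $\ell$, by an inspection of one Jacobian matrix. So we may assume that $[F:\Q]$ is even and work with functions on finite sets, where Ihara's lemma is an immediate consequence of strong approximation. Only three local cases of level raising remain, and they are treated together.

These two observations, Propositions \ref{prop-raise} and \ref{prop-fixed} with their applications in \S\ref{sec-raise} and \S\ref{sec-bc}, are the contribution of this paper. The other ideas are borrowed.
\begin{itemize}
\item Theorem \ref{thm-wiebe} is a form of Wiebe's theorem \cite[Theorem 2.3.16]{BH}. We prove it as in \cite{DRS}, where Fitting ideals are used to establish the numerical criterion. A version for modules is in \cite{BIK2}.
\item Proposition \ref{prop-brochard} is Brochard's. The proof is his, written with the Koszul complex.
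\item The tangent space estimate, the Chebotarev argument and the level raising maps go back to \cite{W,TW}. Auxiliary places and Ihara's lemma for definite algebras come from \cite{T1,DT}.
\item Simplifying the local behaviour by base change is an idea of Skinner and Wiles \cite{SW}, and the behaviour of deformation rings under base change was studied by Hida \cite{H}.
\end{itemize}
The ideal of entries of the monodromy matrix also appears in Boyer's work on non-minimal lifting for unitary groups \cite{Boy}. From \cite{Fu} we take the definitions, but we quote none of its results.

The plan is as follows. The commutative algebra is in \S\ref{sec-wiebe} and the Galois theory in \S\ref{sec-gal}. In \S\ref{sec-hecke} we construct the surjection $R_\D\to T_\D$, and in \S\ref{sec-bc} we make the base change. The modules are defined in \S\ref{sec-forms}. The minimal case is \S\ref{sec-min}, level raising is \S\ref{sec-raise}, and the proof is concluded in \S\ref{sec-final}.

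\section{Conventions}

The prime $\ell$ is odd and $\mathbb C\simeq\Qb$ is fixed. The coefficient field $E\subset\Qb$ has integers $\O$, uniformizer $\lambda$ and residue field $\F$. A bar denotes reduction mod $\lambda$. Deformation rings and Hecke algebras commute with finite extension of $E$, so we enlarge $E$ freely. Local $\O$-algebras are complete and noetherian with residue field $\F$. A \emph{complete intersection} is a finite flat $\O$-algebra $\O[[X_1,\dots,X_n]]/(f_1,\dots,f_n)$. A \emph{point} is an $\O$-homomorphism to $\Qb$. \emph{Strict} conjugacy means conjugacy by a matrix which is residually the identity.

For a finite place $v$ we write $G_v\supset I_v$, $o_v$, $\varpi_v$, $q_v$ as usual, and $\Fr_v$ for a geometric Frobenius. Characters of $G_v$ are viewed on $F_v^\times$, with $\varpi_v$ corresponding to $\Fr_v$. The cyclotomic character $\epsilon$ has Hodge--Tate weight $-1$ and reduction $\omega$. We put $\g=\ad^0\rb$ and $h^i=\dim H^i$.

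The groups $K_0(v^n)$ and $K_1(v^n)$ consist of the elements of $\GL_2(o_v)$ whose bottom row is congruent to $(0,*)$, respectively $(0,1)$, mod $\varpi_v^n$. The Hecke operator of $\diag(\varpi_v,1)$ is written $T_v$ if $n=0$ and $U_v$ otherwise. The action of the central element $\varpi_v$ is written $S_v$.

The weight $(k,w)$ consists of integers $k_\iota\geq2$ with $k_\iota\equiv w\bmod2$, indexed by the embeddings $\iota$ of $F$. Put $k'_\iota=(w+2-k_\iota)/2$. The letter $\pi$ denotes a cuspidal representation of $\GL_2(\A_F)$ of this weight. We use the following standard theorems; a few others are stated where they are needed.

\begin{itemize}
\item[(LG)] \cite{Ca1,T1,BR,Sa,K1,Sk} Attached to $\pi$ is a totally odd $\rho_\pi:G_F\to\GL_2(\Qb)$, with $\epsilon^{w+1}\det\rho_\pi$ of finite order. Above $\ell$ it is potentially semistable with Hodge--Tate weights $k'_\iota$, $k'_\iota+k_\iota-1$. At every finite $v$ its Frobenius semisimplified Weil--Deligne representation corresponds to $\pi_v$. The normalization is such that $\Fr_v$ has polynomial $X^2-T_vX+q_vS_v$ when $\pi_v$ is spherical. We call the $\rho_\pi$ \emph{modular}.
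\item[(NV)] \cite{Cas} Let $\pi_v$ have conductor exponent $a$, and let $V$ be the inertia invariants in the kernel of the monodromy operator of its Weil--Deligne representation. Then $\pi_v^{K_1(v^n)}$ has dimension $\max(0,n-a+1)$. For $n\geq\max(a,1)$, the characteristic polynomial of $U_v$ on this space is $\det(X-\Fr_v|V)$ times a power of $X$.
\item[(BC)] (\cite{L}; see \cite[\S4]{Gee}.) Let $F'/F$ be totally real and cyclic, and let $\rho|_{F'}$ be irreducible. Then $\rho$ is modular if and only if $\rho|_{F'}$ is modular of the induced weight.
\end{itemize}

\section{Wiebe pairs}\label{sec-wiebe}

\subsection{Complete intersection criterion}

\begin{dfn}
Let $R$ be a local $\O$-algebra and $M$ an $R$-module which is finite free over $\O$. We call $(R,M)$ a \emph{Wiebe pair} if there are a column $x$ of generators of the maximal ideal of $\bar R$ and a square matrix $A$ over $\bar R$ with $Ax=0$ and $\det(A)\bar M\neq0$.
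\end{dfn}

\begin{thm}\label{thm-wiebe}
If $(R,M)$ is a Wiebe pair, then $R$ is a complete intersection and acts faithfully on $M$.
\end{thm}

\begin{proof}
Let $P=\F[[X_1,\dots,X_n]]$ map onto $\bar R$ by $X\mapsto x$. We use Tate's lemma \cite{DRS}, \cite[\S2.3]{BH}: if $A'$ is an $n\times n$ matrix over $P$ and $B=P/(A'X)$ is artinian, then every non-zero ideal of $B$ contains $\det A'$.

Take $N$ with $(x)^N\bar M=0$. Lift $A$ modulo $(x)^N$ to a matrix of polynomials of degree $<N$, and add $\diag(X_i^N)$ to obtain $A'$. The $i$-th entry of $A'X$ is $X_i^{N+1}$ plus terms of lower degree, so $B$ is artinian. The composite
\[
B\twoheadrightarrow\bar R/(x)^N\longrightarrow\End(\bar M)
\]
does not kill $\det A'$, so it is injective. As $N$ can be arbitrarily large, $\bar R$ acts faithfully on $\bar M$. Hence $(x)^N=0$ and $\bar R=B$.

Thus $R$ is finite over $\O$. The map from $R$ to the free module $\End_\O(M)$ is injective mod $\lambda$, so it is injective and $R$ is flat. By flatness the $n$ equations of $\bar R$ lift to equations of $R$.
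\end{proof}

\subsection{Construction from a group ring}

\begin{prop}[Brochard]\label{prop-brochard}
Let $\Delta$ be a product of $r$ non-trivial cyclic $\ell$-groups, and $\mathfrak a\subset\O[\Delta]$ the augmentation ideal. Let $B$ be a local $\O[\Delta]$-algebra such that the maximal ideal of $\bar B$ has $r$ generators $x_1,\dots,x_r$. Let $N\neq0$ be a $B$-module which is finite free over $\O[\Delta]$. Then $(B/\mathfrak aB,N/\mathfrak aN)$ is a Wiebe pair.
\end{prop}

\begin{proof}
Let $y_1,\dots,y_r$ be minimal generators of the maximal ideal of $\F[\Delta]$, and write $y=Ax$ in $\bar B$. By Nakayama's lemma there is $n\in\bar N$ outside $(x)\bar N$. It suffices to show $\det(A)n\notin(y)\bar N$. Suppose the contrary.

Let $\mathcal K=\bigwedge(\bar B^r)\otimes\bar N$ be the Koszul complex with $\partial e_j=x_j$. Put $w_i=\sum_jA_{ij}e_j$, so that $\partial w_i=y_i$. We show by descending induction on $j$ that
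\[
w_1\cdots w_j\,n=\partial a+\textstyle\sum_iy_ib_i\qquad\text{for some }a,b_i\in\mathcal K.
\]
For $j=r$ this is our supposition. Given it for $j\geq1$, apply $\partial$:
\[
\textstyle\sum_{i\leq j}\pm y_i\,w_1\cdots\widehat{w_i}\cdots w_j\,n=\sum_iy_i\,\partial b_i.
\]
Since $\mathcal K$ is free over $\F[\Delta]$, any relation $\sum y_ic_i=0$ in $\mathcal K$ has all $c_i\in(y)\mathcal K$. The coefficient of $y_j$ therefore gives the claim for $j-1$. For $j=0$ we get $n\in(x)\bar N$, a contradiction.
\end{proof}

\subsection{Level raising}

\begin{prop}\label{prop-raise}
Let $R'$ be a local $\O$-algebra and $M'$ an $R'$-module which is finite free over $\O$. Let $R=R'/(g)$, where $g$ is a column with $Cg=0$ for a square matrix $C$ over $R'$. Suppose that $(R,M)$ is a Wiebe pair, and that there is an $R'$-linear map $\xi:M\to M'$, injective mod $\lambda$, with $\xi(M)\subset\det(C)M'$. Then $(R',M')$ is a Wiebe pair.
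\end{prop}

\begin{proof}
Lift $x$ and $A$ to $\bar R'$. Then $Ax=Bg$ for some matrix $B$. The entries of $x$ and $g$ generate the maximal ideal of $\bar R'$, and
\[
\begin{pmatrix}A&-B\\0&C\end{pmatrix}\begin{pmatrix}x\\g\end{pmatrix}=0,\qquad
\det(A)\det(C)\bar M'\supset\xi(\det(A)\bar M)\neq0.\qedhere
\]
\end{proof}

\subsection{Fixed points}

\begin{prop}\label{prop-fixed}
Let $R'$ be a reduced complete intersection with an $\O$-automorphism $\sigma$ of order prime to $\ell$. If $R=R'/(\sigma r-r:r\in R')$ has a point, then $R$ is a reduced complete intersection.
\end{prop}

\begin{proof}
After enlarging $E$, choose generators of $R'$ which are eigenvectors of $\sigma$. Then $R'=\O[[X_1,\dots,X_n]]/J$ with $\sigma$ acting diagonally on the $X_i$. The ideal $J$ is $\sigma$-stable and needs exactly $n$ generators, so it has generators $f_1,\dots,f_n$ which are eigenvectors. We obtain $R$ by setting the non-invariant $X_i$ equal to zero, and this kills every non-invariant eigenvector. So $R$ is presented by the invariant $X_i$ and the invariant $f_j$.

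Since $R'[1/\ell]$ is \'etale over $E$, the matrix $(\partial f_j/\partial X_i)$ is invertible at the given point. If $f_j$ is invariant and $X_i$ is not, then $\partial f_j/\partial X_i$ is a non-invariant eigenvector and vanishes there. Hence the invariant $f_j$ are no more numerous than the invariant $X_i$. As $R$ is finite over $\O$, its equations together with $\lambda$ form a system of parameters, hence a regular sequence. So $R$ is a complete intersection. It is reduced because $R[1/\ell]$ is a quotient of $R'[1/\ell]$.
\end{proof}

\section{Galois deformations}\label{sec-gal}

Let $\chi$ be the lift of $\det\rb$ for which $\chi\epsilon^{w+1}$ has finite order prime to $\ell$, and put $\psi=\chi\epsilon$. At each finite place we shall fix a character $\kappa_v:G_v\to\O^\times$ with $\kappa_v(\varpi_v)=1$. For a lift $\rho$ of $\rb$ to a local $\O$-algebra $A$, write $\rho_v^\natural=\rho|_{G_v}\otimes\kappa_v^{-1}$.

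\subsection{Deformations outside $\ell$}

Let $v\nmid\ell$. If $\rb|_{G_v}$ is reducible, choose a subcharacter and let $\kappa_v|_{I_v}$ be its Teichm\"uller lift. If it is irreducible, put $\kappa_v=1$. In that case it has \emph{type $0_E$} if it is induced from the unramified quadratic extension and $q_v\equiv-1\bmod\ell$, and \emph{type $0_{NE}$} otherwise. Let $c_v$ be the Artin conductor of $\rb_v^\natural$ and $d_v$ the dimension of its $I_v$-invariants.

The condition $\cu$ (unrestricted) is empty. A lift $\rho$ satisfies $\cf$ (is \emph{finite}) if $\det\rho=\chi$ on $I_v$ and:
\begin{itemize}
\item outside type $0_E$, the module $(\rho^\natural_v)^{I_v}$ is a direct summand of rank $d_v$ (this is automatic in type $0_{NE}$);
\item in type $0_E$, the restriction $\rho|_{I_v}$ is a sum of two Teichm\"uller characters.
\end{itemize}

\begin{lem}\label{lem-finite}
Let $\rho$ and $\rho_0$ be lifts of $\rb|_{G_v}$ with determinant $\chi$, where $\rho_0$ is finite and defined over $\O$.
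\begin{enumerate}
\item $\rho$ is finite if and only if $\rho|_{I_v}$ is strictly conjugate to $\rho_0|_{I_v}$.
\item If $F'_{v'}/F_v$ is Galois of degree prime to $\ell$, then $\rho$ is finite if and only if $\rho|_{G_{v'}}$ is.
\item If $\rb(I_v)$ is unipotent and non-trivial, then $\rho$ is finite if and only if a generator $\tau$ of tame inertia has trace $2$.
\end{enumerate}
\end{lem}

\begin{proof}
In type $0_{NE}$ we have $H^0(G_v,\g)=H^0(G_v,\g(1))=0$. So $H^1(G_v,\g)=0$ by local duality and the Euler characteristic formula, and all lifts with determinant $\chi$ are strictly conjugate. We distinguish three cases.

\emph{The order of $\rb(I_v)$ is prime to $\ell$.} We claim that $\rho$ is finite exactly when $\rho(I_v)\simeq\rb(I_v)$. In type $0_E$ this is the definition. In the reducible case it holds because an extension of two distinct Teichm\"uller characters of $I_v$ is split by the prime-to-$\ell$ part of $I_v$. In type $0_{NE}$, the group $G_v/\ker(\rb|_{I_v})$ has no $H^2$ with coefficients in $\g$, so one lift, and hence every lift, factors through it. The claim gives (1), since a representation of a group of order prime to $\ell$ lifts uniquely. It also shows that $\rho_0|_{G_{v'}}$ is finite.

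\emph{The order is divisible by $\ell$ and $\rb|_{G_v}$ is reducible.} Then $\rb_v^\natural(I_v)$ is unipotent and non-trivial, and $\rho_v^\natural(I_v)$ is generated by $1+N=\rho_v^\natural(\tau)$. If $\rho$ is finite then $\tr N=0$. Conversely $\tr N=0$ gives $N^2=0$. For a vector $e$ with $Ne$ residually non-zero, $1+N$ then has matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in the basis $(Ne,e)$. This gives (1), (3) and the finiteness of $\rho_0|_{G_{v'}}$.

\emph{The order is divisible by $\ell$ and $\rb|_{G_v}$ is irreducible.} Then $\rb|_{I_{v'}}$ is semisimple with image of order divisible by $\ell$, so it is irreducible. The type is $0_{NE}$ over both fields, and the same two conclusions follow.

Finally (2) follows from (1) over both fields, by averaging a strict conjugation over $I_v/I_{v'}$.
\end{proof}

Suppose that $\rb(I_v)$ is unipotent, possibly trivial, and that $\det\rho=\chi$. Then $\rho$ is tame at $v$. Put $q=q_v$, and take an arithmetic Frobenius $\Phi$ with $\Phi\tau\Phi^{-1}=\tau^q$. Write $\rho(\tau)=s+X$, where $s\equiv1$ is a scalar and $\tr X=0$. Then $X^2=s^2-1$. So $(s+X)^q=a(s)+b(s)X$ for integral polynomials $a,b$ with $a(1)=1$, $a'(1)=q^2$ and $b(1)=q$. The tame relation becomes
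\begin{equation}\label{eq-tame}
a(s)=s,\qquad\bigl(\Ad\rho(\Phi)-b(s)\bigr)X=0.
\end{equation}

\subsection{Deformations at $\ell$}

For $v|\ell$ the character $\kappa_v$ is part of the deformation type. It is required that $\nu_v(x)=\kappa_v(x)\prod_{\iota|v}\iota(x)^{k'_\iota}$ be tamely ramified. There are three conditions, and each includes the requirement that $\det\rho=\chi$ on $I_v$.

\begin{itemize}
\item[$\cfl$:] Here $F_v/\Q_\ell$ is unramified. We require that $\det\rho_v^\natural=\epsilon^{-1}$ on $I_v$, and that the finite quotients of $\rho_v^\natural$ be dual to generic fibres of finite flat group schemes.
\item[$\cno$:] Here $\rb|_{G_v}$ is distinguished, that is, not scalar, and an unramified subcharacter $\Fr_v\mapsto\bar\alpha_v$ of $\rb_v^\natural$ is given. A nearly ordinary lift is a pair $(\rho,\alpha_v)$, with $\alpha_v$ lifting $\bar\alpha_v$, such that $\rho_v^\natural$ acts on a rank one summand of $A^2$ by the unramified character $\Fr_v\mapsto\alpha_v$.
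\item[$\cnof$:] We require in addition that $\det\rho_v^\natural=\epsilon^{-1}$ on $I_v$ and that $\ev(\rho)=0$.
\end{itemize}
As $\rb|_{G_v}$ is not scalar, the summand in $\cno$ is the kernel of a matrix with a unit entry. So it is unique, and its existence is a closed condition on $(\rho,\alpha_v)$.

The element $\ev(\rho)$ is defined whenever $\rho_v^\natural$ is an extension of $\mu_2\epsilon^{-1}$ by $\mu_1$ with $\mu_1,\mu_2$ unramified. By Kummer theory its class on $I_v$ lies in $(F_v^{\mathrm{unr}})^\times\hat\otimes A$, and $\ev(\rho)\in A$ is the valuation of this class, defined up to a unit. The class is invariant under Frobenius, so
\begin{equation}\label{eq-kummer}
\bigl((\mu_1/\mu_2)(\Fr_v)-1\bigr)\,\ev(\rho)=0.
\end{equation}

\subsection{Global deformations}

A \emph{deformation type} $\D$ prescribes a condition $\D(v)$ at each finite place, equal to $\cf$ almost everywhere. Let $\Sigma$ consist of the places above $\ell$, the places where $\rb$ ramifies, and the unrestricted places. Strict conjugacy classes of lifts of type $\D$ are represented by a local $\O$-algebra $R_\D$ \cite{M}, and those of determinant $\chi$ by a quotient $R^\chi_\D$.

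The type $\D_{\min}$ is obtained by replacing $\cu$ by $\cf$ everywhere, and $\cno$ by $\cnof$ wherever $\rb$ itself satisfies $\cnof$\ \ A \emph{minimal modular lift} is a $\pi_0$ such that $\rho_0=\rho_{\pi_0}$ has type $\D_{\min}$ and determinant $\chi$. From now on the conditions of Theorem \ref{thm-main} are in force and $\pi_0$ is fixed. Where $\D_{\min}(v)$ is $\cfl$ or $\cnof$, the character $\psi\kappa_v^{-2}$ is then unramified and $v$ has \emph{weight two}, meaning $k_\iota=2$ for $\iota|v$.

\begin{rem}
These are the definitions of \cite[\S3, \S6.3, \S7.2]{Fu}. The requirement on $\det\rho|_{I_v}$ at nearly ordinary places appears there in \S3.9 and \S8.5. Minimal lifts are described there, above $\ell$, in terms of $\pi_{0,v}$; Proposition \ref{prop-local} below translates that description into ours.
\end{rem}

\begin{lem}\label{lem-gen}
$R_\D$ is topologically generated by the $\alpha_v$ and by the traces of the $\Fr_v$ for $v$ outside any given finite set containing $\Sigma$.
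\end{lem}

\begin{proof}
A tangent vector killing these elements gives a deformation over the dual numbers with constant $\alpha_v$ and, by Chebotarev, constant trace. A deformation of an absolutely irreducible representation is determined by its trace \cite{Ca2}, so the vector is zero.
\end{proof}

\begin{prop}\label{prop-C}
Let $\D'$ be obtained from $\D$ by relaxing the condition at one place $v$ in one of the following ways, and put $q=q_v$.
\begin{enumerate}
\item[(a)] $\cf$ becomes $\cu$, and $\rb$ is unramified at $v$.
\item[(b)] $\cf$ becomes $\cu$, and $\rb(I_v)$ is unipotent and non-trivial.
\item[(c)] $\cnof$ becomes $\cno$
\end{enumerate}
Then $R^\chi_\D=R^\chi_{\D'}/(g)$ with $Cg=0$ for a square matrix $C$. The image of $\delta=\det C$ in $R^\chi_\D$ is, respectively,
\[
(1-q)\Bigl((q+1)^2-\frac{\tr\rho(\Fr_v)^2}{\psi(\varpi_v)}\Bigr),\qquad q^2-1,\qquad\frac{\alpha_v^2}{\psi(\varpi_v)}-1,
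\]
where $\rho$ is the universal deformation.
\end{prop}

\begin{proof}
Use \eqref{eq-tame}, Lemma \ref{lem-finite} (3) and \eqref{eq-kummer}. In case (a), $g$ consists of the three coordinates of $X$, and $C=\Ad\rho(\Phi)-b(s)$. In case (b), $g=s-1$ and $C$ is the polynomial $(a(s)-s)/(s-1)$. In case (c), $g=\ev(\rho)$ and $C=\alpha_v^2/\psi(\varpi_v)-1$.
\end{proof}

\subsection{Chebotarev density argument}\label{subsec-cheb}

A place $y\notin\Sigma$ is \emph{auxiliary} if $\Fr_y$ has no non-zero fixed vector in $\g(1)$. Equivalently $\Ad\rb(\Phi)-q_y$ is invertible on $\g$, or again the first expression in Proposition \ref{prop-C} is a unit. By \eqref{eq-tame}, every lift of determinant $\chi$ is unramified at $y$.

A place $v\notin\Sigma$ is a \emph{Taylor--Wiles place} if $q_v\equiv1\bmod\ell$ and $\rb(\Fr_v)$ has distinct eigenvalues. Choose one of them and call it $\bar\alpha_v$. For a lift $\rho$ of determinant $\chi$, diagonalize $\rho(\Phi)$. Then \eqref{eq-tame} shows that $X$ is diagonal, so
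\[
\rho|_{G_v}=\gamma_v\oplus\chi\gamma_v^{-1},\qquad\gamma_v(\varpi_v)\equiv\bar\alpha_v.
\]
On $o_v^\times$ the character $\gamma_v$ factors through the maximal $\ell$-quotient $\Delta_v$, which is cyclic and non-trivial.

\begin{lem}\label{lem-cheb}
There are infinitely many auxiliary places. There is a finite set $Q$ of Taylor--Wiles places such that any class in $H^1(F,\g(1))$ which is unramified outside $\Sigma$ and trivial at $Q$ is zero.
\end{lem}

\begin{proof}
Let $G_1=G_{F(\zeta_\ell)}$. If the self-dual module $\g|_{G_1}$ is reducible, it has a stable line. This line is not nilpotent, as $\rb|_{G_1}$ is irreducible. So $\rb(G_1)$ normalizes a torus and has order prime to $\ell$. In all cases, then, $\g|_{G_1}$ is semisimple, and it has no invariants.

Put $W=\g(1)$. If every element of $G_F$ had an eigenvalue $1$ on $W$, then $W\oplus\bigwedge^3W$ and $1\oplus\bigwedge^2W$ would have the same characteristic polynomials. By Brauer--Nesbitt, $1$ would be a constituent of $W$ or would equal $\bigwedge^3W=\omega^3$. The former was just excluded, and the latter fails on complex conjugation. Chebotarev's theorem now gives auxiliary places.

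Call $h\in G_1$ regular if $\rb(h)$ has distinct eigenvalues. The forms $Y\mapsto\tr(Y\rb(h))$, for regular $h$, have no common zero $Y\neq0$ in $\g$. Indeed, if $\rb(G_1)$ has order prime to $\ell$, its elements are scalar or regular and they span $M_2(\F)$. Otherwise $\g|_{G_1}$ is irreducible, so it suffices that one regular $h$ exist. It does, because the projective image of $G_1$ is not an $\ell$-group.

Let $L$ be the field cut out by $\g$ and $\omega$, and $\Gamma=\Gal(L/F)$. We claim $H^1(\Gamma,W)=0$. The kernel of $\Gamma\to\PGL_2(\F)$ is central of order prime to $\ell$ and acts on $W$ by a faithful character. So we may assume that it is trivial and that $\ell$ divides $\#\Gamma$. As $\omega$ has even order, Dickson's classification shows that $\Gamma$ is conjugate to some $\PGL_2(\F_{\ell^n})$, and $\ell^n\neq5$ by condition (1). The claim follows from the vanishing of $H^1(\SL_2(\F_{\ell^n}),\g)$ for odd $\ell^n\neq5$ \cite[Lemma 2.48]{DDT}.

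Let $c$ be a cocycle with non-zero class, unramified outside $\Sigma$. By the claim, $c(\sigma)\neq0$ for some $\sigma\in G_L$. Choose a regular $h$ with $\tr(c(\sigma)\rb(h))\neq0$. Then $c(\sigma)\notin(h-1)W$. So one of $c(h)$ and $c(\sigma h)=c(\sigma)+c(h)$ lies outside $(h-1)W$. By Chebotarev's theorem $c$ is non-trivial at some Taylor--Wiles place. There are only finitely many classes to consider.
\end{proof}

\subsection{Tangent spaces}

Let $\D_Q$ be $\D$ with the condition $\cu$ at the places of $Q$.

\begin{prop}\label{prop-tangent}
If $\D=\D_{\min}$ and $Q$ is as in Lemma \ref{lem-cheb}, the maximal ideal of $\bar R^\chi_{\D_Q}$ can be generated by $\#Q$ elements.
\end{prop}

\begin{proof}
Let $Z_v$ be the space of local lifts to the dual numbers with determinant $\chi$ which satisfy $\D_Q(v)$. Let $L_v$ be its image in $H^1(G_v,\g)$. Let $z_v$ be the dimension of the kernel of $Z_v\to Z^1(G_v,\g)$; it can be non-zero only where $\alpha_v$ is part of the datum. Put
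\[
t_v=z_v+\dim L_v-h^0(G_v,\g)=\dim Z_v-3.
\]
The tangent space has dimension at most $\dim H^1_L(F,\g)+\sum z_v$. Since $\g$ and $\g(1)$ have no global invariants, the Greenberg--Wiles formula \cite[Proposition 1.6]{W} reads
\[
\dim H^1_L(F,\g)-\dim H^1_{L^\perp}(F,\g(1))=\textstyle\sum_v\bigl(\dim L_v-h^0(G_v,\g)\bigr).
\]
The dual group vanishes by the choice of $Q$. So the tangent space has dimension at most $\sum_vt_v$.

At a real place $t_v=-1$. At $v\in Q$ we have $t_v=h^0(G_v,\g(1))=1$. At the other places outside $\ell$, $L_v$ is the unramified subspace by Lemma \ref{lem-finite}, and $t_v=0$. It remains to show $t_v\leq n_v=[F_v:\Q_\ell]$ for $v|\ell$.

In the flat case, Fontaine--Laffaille theory shows that the flat classes in $H^1(G_v,\ad\rb)$ form a space of dimension $h^0(G_v,\ad\rb)+n_v$ \cite[\S2.4.1]{CHT}. This space contains the direct sum of $L_v$ and the line of unramified twists, which gives the bound.

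In the nearly ordinary case let $\theta$ be the ratio of the subcharacter of $\rb|_{G_v}$ to the quotient character. An element of $Z_v$ is given by a line (one parameter), by $\alpha_v$ (at most one parameter), and by an upper right entry. Two choices of this entry differ by an element of $Z^1(G_v,\theta)$, which has dimension $1+n_v+h^2(G_v,\theta)$. If $\theta\neq\omega$, then $h^2=0$ and we are done. If $\theta=\omega$, then $h^2=1$ and we must save one parameter. When $\D(v)=\cnof$, the equation $\ev=0$ is a non-trivial linear condition on the upper right entry. Otherwise $\ev(\rb)\neq0$ by minimality, and \eqref{eq-kummer} forces $\alpha_v$ to be constant.
\end{proof}

\section{Hecke algebras}\label{sec-hecke}

\subsection{Definitions}

In this section $\pi$ runs over the representations for which $\rho_\pi$ lifts $\rb$. Put $\nu_v=\kappa_v$ for $v\nmid\ell$. At every $v$, the twist $\pi_v^\natural=\pi_v\otimes\nu_v^{-1}$ corresponds to $(\rho_\pi)_v^\natural$. Outside type $0_E$, let $J_v(\pi)$ be the part of $(\pi_v^\natural)^{K_v}$ on which the eigenvalues satisfy the congruence in the following table.
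\[
\begin{array}{c|ccccc}
\D(v)&\cf&\cu&\cfl&\cnof&\cno\\\hline
K_v&\mu_{\ell^\infty}(F_v)K_1(v^{c_v})&K_1(v^{c_v+d_v})&\GL_2(o_v)&\GL_2(o_v)&K_1(v)\\
\text{congruence}&\text{none}&U_v\equiv0&\text{none}&T_v\equiv\bar\alpha_v&U_v\equiv\bar\alpha_v
\end{array}
\]

Type $0_E$ is needed only to match the definition in \cite{Fu}, and it disappears after \S\ref{sec-bc}. Let $\tilde F/F_v$ be the unramified quadratic extension, with integers $\tilde o$. Write $\rb|_{G_v}=\Ind\bar\vartheta$, and let $\vartheta$ be the Teichm\"uller lift. Let $c\geq1$ be the conductor of the ratio of $\vartheta$ to its conjugate, and $m=\lfloor c/2\rfloor$. In the quaternion algebra $B=\tilde F+\tilde F\Pi$ with $\Pi^2=\varpi_v^{c-2m}$, put $Y=1+\varpi_v^m\tilde o\Pi$.

Let $\vartheta'$ be a character such that $\vartheta'/\vartheta$ has $\ell$-power order on $\tilde o^\times$. G\'erardin \cite{Ger} constructs a character $\mu_{\vartheta'}$ of $\tilde F^\times Y$ whose compact induction to $B^\times$ is irreducible and corresponds to $\Ind\vartheta'$. On $\tilde F^\times$ it is $\vartheta'$ times a fixed unramified character, and on $Y$ it does not depend on $\vartheta'$. Transfer $\pi_v$ to $B^\times$. For the condition $\cf$, let $J_v(\pi)$ be its $\mu_\vartheta$-eigenspace under $\tilde o^\times Y$. For $\cu$, replace $\tilde o^\times$ by its prime-to-$\ell$ part.

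\begin{dfn}
$T_\D$ is the $\O$-algebra of endomorphisms of $\bigoplus_\pi\bigotimes_vJ_v(\pi)$ generated by $S_v$ and by $T_v$ or $U_v$. Here $v$ runs over the places outside $\Sigma$, the nearly ordinary places, and the unrestricted places not of type $0_E$.
\end{dfn}

This is the localized Hecke algebra of \cite[\S3.7, \S7.2]{Fu}, written through the Jacquet--Langlands correspondence. Our $K_1(v^n)$ and $U_v$ are the Atkin--Lehner conjugates of those used there, and the twist by $\nu_v$ includes the renormalization of $U_v$ above $\ell$.

\subsection{Local conditions}

\begin{prop}\label{prop-local}
$J_v(\pi)\neq0$ if and only if $\rho_\pi$ satisfies $\D(v)$. In that case, outside type $0_E$, the space $J_v(\pi)$ is a line. On it $U_v=0$ for $\cu$, $U_v=\alpha_v$ for $\cno$, and $T_v=\alpha_v+q_vS_v/\alpha_v$ for $\cnof$
\end{prop}

\begin{proof}
Write $\rho=(\rho_\pi)_v^\natural$.

Let $v\nmid\ell$ be not of type $0_E$. Reduction preserves the Swan conductor, so $\pi_v^\natural$ has conductor $c_v+d_v-\dim\rho^{I_v}$, where $\dim\rho^{I_v}\leq d_v$. By (NV), it has a $K_1(v^{c_v})$-fixed vector exactly when $\dim\rho^{I_v}=d_v$, and the fixed space is then a line. The group $\mu_{\ell^\infty}(F_v)$ acts trivially exactly when $\det\rho_\pi=\chi$ on $I_v$. This settles $\cf$. For $\cu$, the polynomial of $U_v$ is $X\det(X-\Fr_v|\rho^{I_v})$, and the roots of the second factor are units.

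In type $0_E$, the prime-to-$\ell$ part of $I_v$ has two distinct eigenlines, so $\rho=\Ind\vartheta'$ with $\vartheta'$ as above. Thus the transfer of $\pi_v$ contains $\mu_{\vartheta'}$. So $J_v(\pi)\neq0$ for $\cu$, and also for $\cf$ if $\rho$ is finite. Conversely, a non-zero vector of $J_v(\pi)$ for $\cf$ is a $\mu_{\vartheta''}$-eigenvector of $\tilde F^\times Y=\varpi_v^\Z\tilde o^\times Y$, for an unramified twist $\vartheta''$ of $\vartheta$. By Frobenius reciprocity $\rho=\Ind\vartheta''$, which is finite.

Let $v|\ell$. The equality $\det\rho_\pi=\chi$ on $I_v$ holds exactly when the central character of $\pi_v^\natural$ is tame. Each side of the asserted equivalence implies this, so we assume it. By (LG), $\pi_v^\natural$ is spherical exactly when $\rho$ is crystalline. For $\cfl$ the Hodge--Tate weights are $0,1$, and crystalline is equivalent to flat \cite{FL}.

For $\cno$, (NV) and (LG) show that the eigenvalues of $U_v$ on $(\pi_v^\natural)^{K_1(v)}$ are those of the linearized Frobenius on $D_{\mathrm{cris}}(\rho)$. The Hodge--Tate weights of $\rho$ are $0$ and $k_\iota-1>0$. By weak admissibility, the slope zero part of $D_{\mathrm{cris}}(\rho)$ has all its Hodge--Tate weights zero, so it is $D_{\mathrm{cris}}(\rho^{I_v})$. Hence there is a unit eigenvalue exactly when $\rho^{I_v}\neq0$. In that case $\rho^{I_v}$ is a line, and the unit eigenvalue is simple and equal to that of $\Fr_v$ on this line.

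For $\cnof$ it remains to note that an extension of $\mu_2\epsilon^{-1}$ by $\mu_1$ in characteristic zero is crystalline exactly when $\ev=0$. If $\mu_1=\mu_2$, the crystalline classes are the Kummer classes of units. If $\mu_1\neq\mu_2$, all classes are crystalline, and $\ev=0$ by \eqref{eq-kummer}. See \cite[\S3]{BK} for both facts.
\end{proof}

\begin{cor}\label{cor-T}
$T_\D$ is the image of $R_\D$ in $\prod_\pi\Qb$, the product being over the finitely many $\pi$ with $\rho_\pi$ of type $\D$.
\end{cor}

\begin{proof}
By Proposition \ref{prop-local} exactly these $\pi$ contribute, and $\rho_\pi$ determines the $\alpha_v$. Each generator of $T_\D$ acts by a scalar expressed through traces, determinants and the $\alpha_v$. The reverse inclusion is Lemma \ref{lem-gen}.
\end{proof}

\section{Base change}\label{sec-bc}

We say that a deformation ring has property (P) if it is a reduced complete intersection all of whose points are modular. We shall prove (P) for $R^\chi_\D$.

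Let $F'/F$ be totally real and cyclic of prime degree $p\neq\ell$. Suppose that the places above $\ell$ split in $F'$, and that the image of $(\rb,\omega)$ is unchanged on $G_{F'}$. Call such an extension \emph{allowable}. Let $\D'$ be the type over $F'$ with $\D'(v')=\D(v)$ for $v'|v$. By (BC) and Lemma \ref{lem-finite}, the conditions of Theorem \ref{thm-main} hold over $F'$.

\begin{prop}\label{prop-descent}
If $R^\chi_{\D'}$ has property {\rm(P)}, so does $R^\chi_\D$.
\end{prop}

\begin{proof}
Let $\sigma\in G_F$ lift a generator of $\Gal(F'/F)$. It acts on deformations over $F'$, with order dividing $p$. Namely it sends $\rho$ to $h\mapsto\rho_0(\sigma)^{-1}\rho(\sigma h\sigma^{-1})\rho_0(\sigma)$ and permutes the $\alpha_{v'}$. Restrictions of deformations over $F$ are fixed.

Conversely, let the class of $\rho$ over $A$ be fixed. Then there is a lift $B$ of $\rb(\sigma)$ with $B\rho(h)B^{-1}=\rho(\sigma h\sigma^{-1})$ for all $h\in G_{F'}$. By Schur's lemma $B$ is unique up to $1+\m_A$, and $B^p\rho(\sigma^p)^{-1}\in1+\m_A$. This group is uniquely $p$-divisible, so $\rho$ extends uniquely to a lift of $\rb$ on $G_F$. For the same reason the extension has determinant $\chi$. It has type $\D$, by Lemma \ref{lem-finite} (2) outside $\ell$ and because the places above $\ell$ split.

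Thus $R^\chi_\D=R^\chi_{\D'}/(\sigma r-r)$. This ring has the point $\rho_0$, so Proposition \ref{prop-fixed} applies. Its points are modular by (BC).
\end{proof}

\begin{lem}\label{lem-tower}
After a finite tower of allowable extensions the following holds.
\begin{itemize}
\item[(U)] $[F:\Q]$ is even, and at each $v\nmid\ell$ either $\rb(I_v)$ is unipotent or the type is $0_{NE}$.
\end{itemize}
\end{lem}

\begin{proof}
By the Grunwald--Wang theorem \cite[Ch.~X]{AT}, finitely many local characters of order dividing a prime $p$ come from a global character of order $p$. For $p\neq\ell$ we obtain an allowable extension by prescribing the trivial character at the real places, above $\ell$, and at unramified places whose Frobenius classes exhaust the image of $(\rb,\omega)$. First make a quadratic extension of this kind.

Call $v\nmid\ell$ bad if $\rb$ ramifies at $v$ and $\rb(G_v)$ has a quotient of prime order different from $\ell$. Let $N$ be the largest order of $\rb(G_v)$ at a bad place. For each prime $p\neq\ell$ dividing $N$ in turn, make an allowable extension which realizes a quotient of $\rb(G_v)$ of order $p$ at every bad place having one. This lowers $N$, and no place above a place that is not bad becomes bad. So eventually no place is bad. At a ramified $v\nmid\ell$, the group $\rb(G_v)$ then has no non-trivial character. Hence it is unipotent, or it is irreducible and not induced.
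\end{proof}

\section{Modular forms on definite quaternion algebras}\label{sec-forms}

In \S\S\ref{sec-forms}--\ref{sec-raise} we assume (U). Then $\kappa_v=1$ for $v\nmid\ell$. We fix $\Sigma$, and consider types $\D$ with $\D(v)=\cf$ outside $\Sigma$. We also fix $Q$ as in Lemma \ref{lem-cheb} and two distinct auxiliary places $y,y'$.

\subsection{Lattices and duality}

Let $D$ be the totally definite quaternion algebra over $F$ which is split at all finite places. Put $G=(D\otimes\A_{F,f})^\times=\GL_2(\A_{F,f})$, with centre $Z$. Let $\Lambda=\bigotimes_\iota\mathrm{Sym}^{k_\iota-2}\O^2$. For $v|\ell$, let $h\in\GL_2(F_v)$ act on $\Lambda\otimes E$ by $\kappa_v(\det h)^{-1}\bigotimes_{\iota|v}\mathrm{Sym}^{k_\iota-2}(\iota h)$. The group $G$ acts on the functions
\[
\phi:D^\times\backslash G\to\Lambda\otimes E,\qquad\phi(xz)=\psi(z)\phi(x)\quad(z\in Z),
\]
by $(h\phi)(x)=h_\ell\,\phi(xh)$. By the Jacquet--Langlands correspondence (\cite{JL}; see \cite[\S1]{T2}), the space of smooth vectors becomes over $\Qb$ the direct sum of the $\bigotimes_v\pi_v^\natural$ with $\det\rho_\pi=\chi$ and of some one dimensional representations. Integral matrices preserve the $\Lambda$-valued functions. So does all of $\GL_2(F_v)$ if $v\nmid\ell$ or $v$ has weight two, and $\SL_2(F_v)$ then acts by right translation.

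We consider open subgroups $K=\prod K_v\subset\prod\GL_2(o_v)$ such that $K\cap Z$ acts trivially, $K_y$ is the principal congruence subgroup of level $y$, and $K_v=\GL_2(o_v)$ outside $\Sigma\cup Q\cup\{y\}$. Let $H(K)$ be the module of $K$-fixed $\Lambda$-valued functions. Define $H^*(K)$ in the same way from the dual of $\Lambda$ and from $\psi^{-1}$.

\begin{lem}\label{lem-lattice}
\begin{enumerate}
\item $\bar H(K)$ is the space of $K$-fixed $\bar\Lambda$-valued functions, and similarly for $H^*$.
\item $H^*(K)$ is the $\O$-dual of $H(K)$. The transpose of the action of $h$ is that of $h^{-1}$. For $K'\subset K$ with $K'\cap Z=K\cap Z$, the transpose of the trace $\Tr:H(K')\to H(K)$ is the inclusion.
\item Let $K^1$ be the kernel of a surjection, trivial on $K\cap Z$, from $K$ to an abelian $\ell$-group $\Delta$. Then $H(K^1)$ is free over $\O[\Delta]$.
\end{enumerate}
\end{lem}

\begin{proof}
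Let $x$ run over representatives of the finite set $D^\times\backslash G/KZ$. Then $H(K)=\bigoplus_x\Lambda^{\Gamma_x}$, where $\Gamma_x=(x^{-1}D^\times x\cap KZ)/F^\times$. This group is finite and embeds in $K_yF_y^\times/F_y^\times$, so its order is prime to $\ell$. This gives (1). It also shows that the pairing $\sum_x(\#\Gamma_x)^{-1}\langle\phi(x),\phi^*(x)\rangle$ is perfect. The pairing is the integral over $D^\times Z\backslash G$ for the Haar measure giving $KZ/Z$ volume one, whence (2). Finally $H(K^1)=\bigoplus_x(\Lambda\otimes\O[\Delta])^{\Gamma_x}$, and $\Gamma_x$ has trivial image in $\Delta$.
\end{proof}

\subsection{Ihara's lemma}

Let $\m$ be the ideal generated by $\lambda$ and the $T_v-\tr\rho_0(\Fr_v)$, for $v\notin\Sigma\cup Q\cup\{y\}$, in the polynomial ring on these $T_v$. Write $H^*(K)_\m$ for the summand dual to $H(K)_\m$. The operator
\[
\Theta=T_{y'}^2S_{y'}^{-1}-(q_{y'}+1)^2
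\]
is the Hecke operator of $\diag(\varpi_{y'},\varpi_{y'}^{-1})$ minus its degree. So it is its own transpose, and it kills the functions invariant under $\SL_2(F_{y'})$. Since $y'$ is auxiliary, $\Theta$ is invertible on $H(K)_\m$ and on $H^*(K)_\m$. In particular no one dimensional representation contributes to $H(K)_\m$. Only those $\pi$ for which $\rho_\pi$ lifts $\rb$ do.

\begin{lem}\label{lem-ihara}
Let $v\in\Sigma$ be prime to $\ell$ or of weight two, and put $t=\diag(1,\varpi_v)$. Suppose that $K_v=\GL_2(o_v)$, or that $v\nmid\ell$, $K_v=K_0(v)$ and $\rb$ ramifies at $v$. If $\phi$ in $\bar H(K)_\m$ or in $\bar H^*(K)_\m$ is fixed by $t\GL_2(o_v)t^{-1}$, then $\phi=0$.
\end{lem}

\begin{proof}
In the second case $t^{-1}\phi$ has level $\GL_2(o_v)$ at $v$. At that level the localized module is zero, since no $\pi$ contributes. By Lemma \ref{lem-lattice} (1), $\phi=0$.

In the first case $\phi$ is fixed by two adjacent maximal compact subgroups, hence by $\SL_2(F_v)$. Let $D^1$ be the group of elements of norm one. By strong approximation, $x^{-1}D^1x\cdot\SL_2(F_v)$ is dense in $\SL_2(\A_{F,f})$ for every $x\in G$. As $\phi$ is locally constant, it is invariant under right translation by $\SL_2(\A_{F,f})$. So $\Theta\phi=0$, and $\phi=0$.
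\end{proof}

\subsection{Hecke modules}

For a type $\D$, let $K_\D$ have the components given by the table of \S\ref{sec-hecke}, except that $K_y$ is as above and $K_v=K_0(v)$ for $v\in Q$. The group $K_\D\cap Z$ acts trivially, because $Z$ acts by a character and $\bigotimes_v\pi^\natural_{0,v}$ has a $K_\D$-fixed vector. Put $\Delta=\prod_{v\in Q}\Delta_v$. Let $K_\D^1$ be the kernel of the map $K_\D\to\Delta$ which at each $v\in Q$ sends $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ to $a/d$.

Let $M_\D\subset H(K_\D)_\m$ and $M^1_\D\subset H(K^1_\D)_\m$ be the direct summands cut out by the congruences of the table and by $U_v\equiv\bar\alpha_v$ for $v\in Q$.

\begin{prop}\label{prop-module}
The modules $M_\D$ and $M^1_\D$ are non-zero. The rings $R^\chi_\D$ and $R^\chi_{\D_Q}$, respectively, act on them, in such a way that the action on the $\pi$-component is through the point $\rho_\pi$. The group $\Delta_v$ acts on $M_\D^1$ through $\gamma_v:\Delta_v\to(R^\chi_{\D_Q})^\times$.
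\end{prop}

\begin{proof}
Let $\pi$ contribute to $M^1_\D$. Then $\rho_\pi$ has type $\D_Q$, by Proposition \ref{prop-local} and because $y$ is auxiliary. At $v\in Q$, \S\ref{subsec-cheb} and (LG) show that $\pi_v$ is the tame principal series attached to $\gamma_v$ and $\chi\gamma_v^{-1}$. Its invariants under the pro-unipotent radical of $K_0(v)$ are the sum of two lines, one for each character. On the line of $\gamma_v$, the operator $U_v$ acts by $\gamma_v(\varpi_v)$ and $\diag(a,1)$ acts by $\gamma_v(a)$ for $a\in o_v^\times$. The congruence selects this line. So $\Delta_v$ acts as stated. If $\pi$ contributes to $M_\D$, then $\gamma_v$ is unramified and $\rho_\pi$ has type $\D$. The same description, with Proposition \ref{prop-local}, shows that $\pi_0$ contributes to $M_\D$.

This defines the actions over $\Qb$. By Lemma \ref{lem-gen}, it suffices to see that the Frobenius traces and the $\alpha_v$ for $v|\ell$ preserve the lattices. The traces act as the $T_v$. The element $\alpha_v$ acts as $U_v$, or as the unit root of $X^2-T_vX+q_v\psi(\varpi_v)$. By Hensel's lemma this root lies in the algebra generated by $T_v$.
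\end{proof}

\section{The minimal case}\label{sec-min}

\begin{thm}\label{thm-min}
If $\D=\D_{\min}$, then $(R^\chi_\D,M_\D)$ is a Wiebe pair.
\end{thm}

\begin{proof}
The $\gamma_v$ make $B=R^\chi_{\D_Q}$ an $\O[\Delta]$-algebra with $B/\mathfrak aB=R^\chi_\D$. By Lemma \ref{lem-lattice} (3), the summand $N=M^1_\D$ is free over the local ring $\O[\Delta]$. So the trace identifies $N/\mathfrak aN$ with $N^\Delta=M_\D$. By Propositions \ref{prop-tangent} and \ref{prop-module}, we may apply Proposition \ref{prop-brochard} with $r=\#Q$.
\end{proof}

\section{Level raising}\label{sec-raise}

\begin{thm}\label{thm-raise}
Let $\D$ and $\D'$ be as in Proposition \ref{prop-C}, with $v\in\Sigma$. If $(R^\chi_\D,M_\D)$ is a Wiebe pair, so is $(R^\chi_{\D'},M_{\D'})$.
\end{thm}

We write $M,M'$ for the two modules and $K,K'$ for their levels. We omit the index $v$ from $q,\varpi,\alpha,T,U$ and from $S=\psi(\varpi)$. The central units at $v$ act trivially, so we may replace $K_1$ by $K_0$ at $v$. The pair $(K_v,K'_v)$ is then
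\[
\text{(a) }(\GL_2(o_v),K_0(v^2)),\qquad\text{(b) }(K_0(v),K_0(v^2)),\qquad\text{(c) }(\GL_2(o_v),K_0(v)).
\]
Let $t=\diag(1,\varpi)$, and let $\pr:H(K)\to M$ be the projection. We define maps $\xi:M\to M'$ and $\eta:H(K')\to M$, and a projector $\pr'$ of $H(K')$ onto $M'$.

In cases (a) and (b), put
\[
n(b)=\begin{pmatrix}1&b/\varpi\\0&1\end{pmatrix},\qquad e=q^{-1}\sum_{b\in o_v/\varpi}n(b).
\]
The $n(b)$ represent $tK_0(v)t^{-1}/K_0(v^2)$. So $e$ is the projector onto the vectors fixed by $tK_0(v)t^{-1}$, and it is its own transpose. Since $U=q\diag(\varpi,1)e$, the image of $1-e$ is $\ker U$. Let $\pr'$ be the product of $1-e$ with the projections defining $M'$ away from $v$, and put
\[
\xi=1-e,\qquad\eta=\pr\circ\Tr\circ(1-e).
\]

In case (c), let $\pr'$ be the projection defining $M'$, and put
\[
\xi\phi=\alpha\phi-t\phi,\qquad\eta=\alpha\circ\pr\circ\Tr\circ t^{-1}-\pr\circ\Tr.
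\]
Here $\Tr$ is in each instance the trace down to level $K$. For $\phi\in M$ we have $U\phi=T\phi-t\phi$ and $Ut\phi=qS\phi$. Hence $U\xi\phi=\xi(\alpha\phi)$, and $\xi$ does take values in $M'$.

In all cases $\xi$ preserves $\pi$-components, so it is $R^\chi_{\D'}$-linear.

\begin{lem}\label{lem-inj}
The map $\xi$ is injective mod $\lambda$, and $\eta$ is surjective.
\end{lem}

\begin{proof}
The second assertion says that the transpose of $\eta$ is injective mod $\lambda$. This transpose is defined on a summand of $H^*(K)_\m$, and we compute it by Lemma \ref{lem-lattice} (2).

In cases (a) and (b), both $\xi$ and the transpose are given by $1-e$. A vector killed by $1-e$ is fixed by $K_0(v)$ and by $tK_0(v)t^{-1}$. These are the preimages of two opposite Borel subgroups in $t\GL_2(o_v)t^{-1}$, so they generate it. By Lemma \ref{lem-ihara} the vector is zero.

In case (c), the two maps are $\phi\mapsto\alpha\phi-t\phi$ and $\phi\mapsto t(\alpha\phi)-\phi$. If $\phi$ is in the kernel, then $\alpha\phi$, respectively $\phi$, is fixed by $t\GL_2(o_v)t^{-1}$. As $\alpha$ is invertible, Lemma \ref{lem-ihara} applies again.
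\end{proof}

\begin{lem}\label{lem-delta}
We have $\xi\eta=u\delta\cdot\pr'$ on $H(K')$, for a unit $u$ of $R^\chi_{\D'}$.
\end{lem}

\begin{proof}
We check this on each $\pi$-component. If $\pi$ does not contribute to $M'$, both sides vanish. If it contributes to $M'$ but not to $M$, the left side vanishes. By Proposition \ref{prop-local}, $\rho_\pi$ then does not satisfy $\D(v)$. So $g\neq0$ at this point, and $Cg=0$ gives $\delta=0$ there.

Suppose that $\pi$ contributes to both. By Proposition \ref{prop-local}, its local spaces at $v$ for $M$ and $M'$ are lines. It is therefore enough to show that $\eta=\eta\circ\pr'$ and $\eta\xi=u\delta$ on this component.

In cases (a) and (b) the first equality is clear. Let $\mathcal T$ be the Hecke operator of $K_vn(1)K_v$. This double coset contains $n(b)$ for every unit $b$. Its degree equals $m=[K_v:K'_v]$, which is $q(q+1)$ in case (a) and $q$ in case (b). Hence
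\[
\eta\xi=\Tr\circ(1-e)=(1-q^{-1})(m-\mathcal T).
\]
In case (a), $\mathcal T=T^2/S-(q+1)$, so $\eta\xi=-q^{-1}\delta$. In case (b), $1+\mathcal T$ is the trace to level $t\GL_2(o_v)t^{-1}$. It vanishes because $\pi_v$ is ramified, so $\eta\xi=q^{-1}\delta$.

In case (c), put $\beta=qS/\alpha$, so that $T=\alpha+\beta$. For a spherical vector $\phi$ we have $\Tr\phi=(q+1)\phi$, $\Tr t\phi=T\phi$ and $\Tr t^{-1}\phi=TS^{-1}\phi$. So for any scalar $x$,
\[
\eta(x\phi-t\phi)=\bigl(\alpha(xT/S-q-1)-(q+1)x+T\bigr)\phi=(x-\beta)(\alpha^2/S-1)\phi.
\]
The kernel of $\pr'$ at $v$ is the $\beta$-eigenline of $U$, spanned by $\beta\phi-t\phi$. So $x=\beta$ gives the first equality, and $x=\alpha$ gives the second with $u=\alpha-\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-raise}]
By the two lemmas, $\xi$ is injective mod $\lambda$ and $\xi(M)=\xi\eta(H(K'))=\delta M'$. Apply Proposition \ref{prop-raise} to the relation $Cg=0$ of Proposition \ref{prop-C}.
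\end{proof}

\section{The main theorem}\label{sec-final}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We first show that $R^\chi_\D$ has property (P). By Proposition \ref{prop-descent} and Lemma \ref{lem-tower}, we may assume (U). At a place of type $0_{NE}$, the conditions $\cf$ and $\cu$ agree once the determinant is fixed, so we take $\D(v)=\cf$ there. Then $\D$ is reached from $\D_{\min}$ by finitely many steps of the kinds (a), (b), (c). By Theorems \ref{thm-min} and \ref{thm-raise}, $(R^\chi_\D,M_\D)$ is a Wiebe pair. By Theorem \ref{thm-wiebe}, $R^\chi_\D$ is a complete intersection acting faithfully on $M_\D$. It therefore embeds in a finite product of copies of $\Qb$ by means of modular points. This is (P).

Return to the original field and let the determinant vary. Let $\mathcal C$ be the Galois group of the maximal abelian $\ell$-extension of $F$ which is unramified outside the unrestricted places. It is finite, since these places are prime to $\ell$. For a lift $\rho$ of type $\D$ over $A$, the quotient $\det\rho/\chi$ is a character $\mathcal C\to1+\m_A$, and it has a unique square root of the same kind. Twisting by such characters preserves the type. Hence
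\[
R_\D\simeq R^\chi_\D\otimes_\O\O[\mathcal C].
\]
This is again a reduced complete intersection. Its points are twists of modular points by characters of finite order, so they are modular. Thus $R_\D$ embeds in $\prod_\pi\Qb$, and its image is $T_\D$ by Corollary \ref{cor-T}.
\end{proof}

\begin{rem}
As $R_\D$ is finite and reduced, $\mathfrak p/\mathfrak p^2$ is finite for the kernel $\mathfrak p$ of every point. This is the finiteness of the adjoint Selmer group drawn as a corollary in \cite{Fu}. The freeness theorem \cite[Theorem 11.2]{Fu} is a separate statement about the cohomology of the modular varieties used there, and we do not reprove it.
\end{rem}

\end{document}
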